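\documentclass[reprint,aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\mysec}[1]{\paragraph*{#1.}\!\!\!\!\!---}
\newcommand{\eqnref}[1]{Eq.~(\ref{eqn:#1})}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\ord}{\mathcal{O}}

\begin{document}
\title{A Parametrically Light QCD Axion from Three Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the \emph{Threefold Axion}, which solves the Strong CP problem parametrically far below the canonical mass--coupling line, with no tuned phase or amplitude. Three copies of an ordinary axion model share one softly coupled scalar. The lightest state obeys $m_a^2f_a^2\simeq\frac{27}{8}\epsilon\chi$, where $\chi$ is the topological susceptibility and $\epsilon$ is a technically natural small parameter. A mass reduction by $10^{4}$, which takes 33 copies of the Standard Model in the $\mathbb{Z}_N$ axion, therefore takes three. Within a broad class of potentials, we prove that one or two copies always require tuning. The QCD angle stays small in white dwarfs and neutron star envelopes, so the light-axion limits derived from them do not apply.
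\end{abstract}

\maketitle

An axion that solves the Strong CP problem through the Peccei-Quinn (PQ) mechanism~\cite{PQ} normally has $\xi=1$, where
\begin{equation}
\xi\equiv\frac{m_a^2f_a^2}{\chi}\,,\qquad \frac1{f_a}\equiv\frac{\partial\theta_0}{\partial a}\,.
\label{eqn:xidef}
\end{equation}
Here $\chi\simeq(75.5~{\rm MeV})^4$~\cite{Grilli}, and $\theta_0$ is the physical QCD angle, quark mass phases included. This $f_a$ is basis independent and fixes the axion coupling to the neutron electric dipole moment (nEDM). In this Letter we obtain $\xi\ll1$ without tuning, using a field content that does not grow as $\xi\to0$.

The Anarchic Axion of Elahi \emph{et al.}~\cite{Anarchy} reaches $\xi\ll1$ by playing a soft PQ-breaking term against QCD. Both the phase and the size of that term must be adjusted, and the light axion of Ref.~\cite{Co} is also tuned. The known natural alternative is Hook's $\mathbb{Z}_N$ axion~\cite{Hook}. With $N$ copies of the Standard Model (SM) it gives~\cite{DiLuzio}
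\begin{equation}
\xi_N\simeq(1+z)\sqrt{\frac{1-z^2}{\pi}}\,N^{3/2}z^{N-1}\,,
\label{eqn:ZN}
\end{equation}
where $z=m_u/m_d\simeq0.48$. Three copies yield only $\xi\simeq0.9$, and a large suppression takes dozens. Explicit $\mathbb{Z}_N$ breaking fills in the values above $\xi_N$~\cite{Deck}.

Other recent proposals move the axion to the left of the photon-coupling band without lowering $\xi$. Multi-axion systems can do so through unequal anomaly ratios~\cite{Multi}, but every state has $\xi\ge1$ if some PQ symmetry is broken by QCD alone~\cite{SumRule}. Small instantons can make the axion naturally light by generating the up quark mass~\cite{Bera}. In that case $m_a^2$ and $\partial\theta_0/\partial a$ both vanish linearly with the bare up Yukawa coupling, so $\xi$ as defined in \eqnref{xidef} grows.

Our construction combines the soft breaking of Ref.~\cite{Anarchy} with the discrete symmetry of Ref.~\cite{Hook}. Hook showed that a $\mathbb{Z}_N$ symmetry postpones the potential of a weakly coupled periodic scalar to $N$th order in its coupling, and noted that the axion has no such small parameter. The new step is to supply one. If each sector screens its QCD angle with its own axion, a soft term can move that angle only by $\ord(\epsilon)$. The phase of the soft term, made dynamical, then has a squared coupling of order $\epsilon^2$ and a squared mass of order $\epsilon^3$.

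We first define the model, find its vacuum, and compute $m_a$, $f_a$ and $g_{a\gamma\gamma}$. We then turn to the nEDM, dense matter and tuning. Proofs are completed in the Supplemental Material.

\mysec{The Threefold Axion}
The fields are listed in Table~\ref{table:fields}. There are three copies of the SM, labeled by $k$ mod 3, with ours at $k=0$. Each has a KSVZ sector~\cite{KSVZ} with one heavy quark and Yukawa coupling $y\,\Phi_k\bar Q_{L,k}Q_{R,k}$. A further complex singlet $S$ couples to no fermions. An exact $\mathbb{Z}_3$ permutes the copies and multiplies $S$ by $\omega=e^{2\pi i/3}$. All sectors therefore have the same, arbitrary, bare angle $\bar\theta$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.15}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Field & $SU(3)_{c,k}$ & $\mathbb{Z}_3$ image & $U(1)_{\rm PQ}$\\
\hline
SM$_k$ & as in the SM & SM$_{k+1}$ & 0\\
$Q_{L,k}$ & 3 & $Q_{L,k+1}$ & $1/2$\\
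$Q_{R,k}$ & 3 & $Q_{R,k+1}$ & $-1/2$\\
\hline
$\Phi_k$ & 1 & $\Phi_{k+1}$ & 1\\
$S$ & 1 & $\omega S$ & 1\\
\hline
\end{tabular}
\caption{Fields and symmetries of the Threefold Axion.}
\label{table:fields}
\end{table}

The dimension-four interactions respect a $U(1)^4$ that rephases $\Phi_0$, $\Phi_1$, $\Phi_2$ and $S$ separately. We break it softly to the diagonal $U(1)_{\rm PQ}$. The most general soft breaking allowed by $\mathbb{Z}_3\times U(1)_{\rm PQ}$ is
\begin{equation}
V_{\rm soft}=-\sum_k\left(B\,\omega^k\,\Phi_k^*S+C\,\Phi_k^*\Phi_{k+1}\right)+{\rm h.c.}
\label{eqn:soft}
\end{equation}
We do not impose CP, so $B$ and $C$ have arbitrary phases. Their magnitudes can be naturally small, because $U(1)^4$ is restored in perturbation theory when they vanish. Soft mixing between two mirror PQ fields was mentioned, in a heavy-axion setting, in Ref.~\cite{Fukuda}.

\mysec{The angular potential}
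The $U(1)^4$-invariant potential is chosen to give $\sqrt2\,\Phi_k=fe^{i\varphi_k}$ and $\sqrt2\,S=Fe^{i\sigma}$. We take $f$, $F$ and the radial masses well above $\chi^{1/4}$, so that only the phases are dynamical. Define
\begin{align}
\theta_k&=\varphi_k+\bar\theta\,, & \alpha&=\sigma+\arg B+\bar\theta\,,\nonumber\\
\epsilon&=|B|fF/\chi\,, & c\,e^{i\gamma}&=Cf^2/\chi\,,
\end{align}
with $c\geq0$, and let $\alpha_k=\alpha+2\pi k/3$ and $\Delta_k=\theta_{k+1}-\theta_k$. The field $\theta_k$ is the physical QCD angle of sector $k$. Below the confinement scale,
\begin{equation}
V=\sum_k\Big[U(\theta_k)-\epsilon\chi\cos(\theta_k-\alpha_k)-c\chi\cos(\Delta_k+\gamma)\Big].
\label{eqn:V}
\end{equation}
For $U$ we use the leading-order chiral potential~\cite{Grilli},
\begin{equation}
U(\theta)=m_\pi^2f_\pi^2\left[1-\sqrt{1-\beta\sin^2(\theta/2)}\right],
\label{eqn:U}
\end{equation}
with $\beta=4z/(1+z)^2$ and $\chi=U''(0)$. The leading results for $m_a$ and $f_a$ will depend on $U$ only through $\chi$.

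Both $\bar\theta$ and $\arg B$ have dropped out of \eqnref{V}. The phase $\gamma$ remains, but for every $\gamma$ the potential is invariant under
\begin{align}
\mathbb{Z}_3:&\quad\theta_k\to\theta_{k+1}\,,&\alpha&\to\alpha+2\pi/3\,,\nonumber\\
\mathcal R:&\quad\theta_k\to-\theta_{-k}\,,&\alpha&\to-\alpha\,.
\label{eqn:sym}
\end{align}
The reflection $\mathcal R$ is accidental. It acts as CP on our sector and exchanges the other two.

\mysec{Relaxation of the heavy modes}
Take $c\le1/4$ and $\epsilon\ll1$. At fixed $\alpha$, the potential then has a unique global minimum in the $\theta_k$, with $\theta_k=\ord(\epsilon)$ (Supplemental Material). The term of order $\epsilon$ vanishes because $\sum_k\cos\alpha_k=\sum_k\Delta_k=0$. Up to a constant,
\begin{align}
\frac V\chi={}&\sum_k\left[\frac{\theta_k^2}{2}+\frac{c\cos\gamma}{2}\Delta_k^2-\epsilon\,\theta_k\sin\alpha_k\right]\nonumber\\
&+\sum_k\left[\frac\epsilon2\theta_k^2\cos\alpha_k-\frac{c\sin\gamma}{6}\Delta_k^3\right]+\ord(\epsilon^4)\,.
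\label{eqn:expand}
\end{align}
Minimizing the first line gives
\begin{equation}
\theta_k=\frac\epsilon\kappa\sin\alpha_k+\ord(\epsilon^2)\,,\qquad\kappa\equiv1+3c\cos\gamma\,.
\label{eqn:valley}
\end{equation}
As $\alpha$ varies, the three QCD angles move around a small circle, on which $\sum_k\sin^2\alpha_k=3/2$. The quadratic QCD energy, which would put the state on the canonical line, is constant on this circle whatever the value of $\chi$.

The third-order energy is the second line of \eqnref{expand} evaluated on \eqnref{valley}. We use $\Delta_k\simeq\sqrt3(\epsilon/\kappa)\cos(\alpha_k+\pi/3)$ and
\begin{equation}
\sum_k\sin^2\!\alpha_k\cos\alpha_k=\sum_k\cos^3\!\left(\alpha_k+\tfrac\pi3\right)=-\tfrac34\cos3\alpha\,.
\end{equation}
Dropping terms independent of $\alpha$, we find
\begin{equation}
\Veff(\alpha)=-\frac38\,\frac{\kappa'}{\kappa^3}\,\epsilon^3\chi\cos3\alpha+\ord(\epsilon^5\chi)\,,
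\label{eqn:Veff}
\end{equation}
where
\begin{equation}
\kappa'\equiv\kappa-\sqrt3\,c\sin\gamma=1+2\sqrt3\,c\cos\left(\gamma+\tfrac\pi6\right).
\end{equation}
Both $\kappa$ and $\kappa'$ are positive for all $\gamma$. The symmetries in \eqnref{sym} prevent higher orders from moving the minima, so the global minima lie exactly at $\alpha=0,\pm2\pi/3$.

\mysec{The Threefold Axion Parameters}
The lightest state $a$ is the oscillation along the circle. At $\alpha=0$ one has $m_a^2f_a^2\simeq\Veff''/(d\theta_0/d\alpha)^2$. Diagonalizing the full mass matrix confirms this and gives our main result,
\begin{equation}
\boxed{\ \xi=\frac{27}{8}\,\frac{\kappa'}{\kappa}\,\epsilon\,,\qquad f_a^2=\frac{\kappa^2F^2}{\epsilon^2}+\frac32f^2\ }
\label{eqn:main}
\end{equation}
with relative corrections of order $\epsilon$, uniformly in $F/f$. For $c\ll1$ this is simply $\xi=27\epsilon/8$. Weakening the soft breaking takes the axion further from the canonical line.

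The state $a$ interacts with our sector through $\theta_0$ alone. Its linear couplings are therefore those of a KSVZ axion with decay constant $f_a$. In particular~\cite{Grilli},
\begin{equation}
g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi}\,(r-1.92)\,\frac{m_a}{\sqrt{\xi\chi}}\,,
\end{equation}
where $r$ is the ratio of the electromagnetic and color anomalies of $Q$. At fixed mass, the photon, nucleon and nEDM couplings are all enhanced by $\xi^{-1/2}$.

For $c\ll1$ and $F\gg\epsilon f$, the other three states have masses close to $\sqrt\chi/f$. One combination of them appears in our sector as an ordinary axion of scale $f$, subject to the usual stellar cooling limits.

\mysec{CP Violation and nEDM}
At $\alpha=0$ the minimum in the $\theta_k$ is unique, so it is invariant under $\mathcal R$. Hence
\begin{equation}
\theta_0=0\,,\qquad\theta_1=-\theta_2=\frac{\sqrt3\,\epsilon}{2\kappa}+\ord(\epsilon^2)\,.
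\label{eqn:vac}
\end{equation}
The first equality holds to all orders in $\epsilon$, for any $\bar\theta$, $\arg B$ and $\gamma$. The light field is essential to this solution: freezing $\alpha$ at a generic value would leave $\theta_0\sim\epsilon$.

The other two vacua permute the sectors. If $\epsilon/\kappa\lesssim10^{-10}$, all three satisfy the nEDM limit~\cite{Abel}. Otherwise one vacuum in three does, compared with one in $N$ for the $\mathbb{Z}_N$ axion. The degeneracy can be lifted by the method of Ref.~\cite{Deck}, in which our QCD potential is larger by a factor $1+\eta$ with $0<\eta\ll1$. The added term $\eta U(\theta_0)$ is nonnegative and vanishes only at $\theta_0=0$. It thus makes \eqnref{vac} the unique global minimum, and shifts $\xi\to\xi+\eta$ at leading order.

The CKM phase violates $\mathcal R$, but its effect is not amplified by the small mass. Suppose that $U$ receives a small CP-odd correction, the same in every sector. Its minimum moves to some $\theta_{\rm ind}$, exactly as for an ordinary axion, and we absorb this by shifting $\alpha$ and all $\theta_k$ together. The leading odd term left over is $\mu\chi\theta^3/6$, with $\mu\ll1$. It adds $-\frac18\mu\chi(\epsilon/\kappa)^3\sin3\alpha$ to \eqnref{Veff}, so that
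\begin{equation}
\theta_0\simeq\theta_{\rm ind}+\frac{\epsilon\,\mu}{9\kappa\kappa'}\,.
\end{equation}

\mysec{Results}
Table~\ref{table:bench} compares \eqnref{main} with the $\mathbb{Z}_N$ axion. For $c\ll1$ and $f\ll f_a$ we have $\xi\simeq27F/(8f_a)$. Keeping $F\gtrsim1$~GeV, three sectors therefore cover the continuous range $3~{\rm GeV}/f_a\lesssim\xi\ll1$. With five sectors the same construction gives $\xi\simeq7.7\,\epsilon^3$ (Supplemental Material).

\begin{table}[t]
\renewcommand{\arraystretch}{1.15}
\centering
\begin{tabular}{|c|c||c|c||c|}
\hline
$\xi$ & $m_a$ [eV] & $\epsilon$ & $F$ [GeV] & $N$ in $\mathbb{Z}_N$\\
\hline
$10^{-4}$ & $6\times10^{-8}$ & $3\times10^{-5}$ & $3\times10^{7}$ & 19\\
$10^{-8}$ & $6\times10^{-10}$ & $3\times10^{-9}$ & $3\times10^{3}$ & 33\\
$10^{-10}$ & $6\times10^{-11}$ & $3\times10^{-11}$ & $30$ & 39\\
\hline
\end{tabular}
\caption{Three-sector benchmarks with $f_a=10^{12}$~GeV, $f\ll f_a$ and $c\ll1$. The last column is the odd number of copies for which \eqnref{ZN} comes closest to the same $\xi$.}
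\label{table:bench}
\end{table}

Light axions are strongly constrained by dense matter. To first order in the nucleon density $n$, our QCD potential is multiplied by $1-\zeta$~\cite{HookHuang}, where
\begin{equation}
\zeta=\frac{\sigma_Nn}{m_\pi^2f_\pi^2}\simeq1.5\times10^{-15}\,\frac{\rho}{{\rm g/cm^3}}
\end{equation}
for $\sigma_N\simeq50$~MeV. The point $\theta_0=0$ becomes unstable in a large enough body with $\zeta>\xi$. In the $\mathbb{Z}_N$ model $\theta_0$ then rolls to $\pi$, and nucleons become lighter by $0.65\,\sigma_N$. White dwarf structure~\cite{WD} and neutron star envelopes and crusts~\cite{NS} exclude much of the light-axion plane on this basis.

The instability is present here too, but it only moves the fields around the small circle. In any density profile with $\zeta\le\bar\zeta<1$, we prove that the configuration of least energy obeys
\begin{equation}
|\theta_0(\bm x)|\le\theta_*\equiv\arcsin\frac{\epsilon+2c}{1-\bar\zeta}
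\label{eqn:star}
\end{equation}
everywhere, provided $\theta_*<\pi/4$. The nucleon mass shift is then at most about $0.11\,\sigma_N\theta_*^2$. For $c\lesssim\epsilon$ and $\bar\zeta\ll1$, this is below $0.1$~eV throughout Table~\ref{table:bench}. Limits that rely on $\theta_0=\ord(1)$ at subnuclear density therefore do not apply. \eqnref{star} makes no statement about neutron star cores, where $\zeta$ may reach unity. For $\xi\gtrsim10^{-12}$, neither the Earth nor the Sun is dense enough to trigger the instability.

\mysec{Tuning and Quality}
As in Ref.~\cite{Anarchy}, we measure tuning by logarithmic derivatives~\cite{BG}. In the vacuum of \eqnref{vac}, $\theta_0$ is independent of every parameter of \eqnref{V}. For small $\epsilon$ and $c$,
\begin{equation}
\frac{\partial\ln\xi}{\partial\ln|B|}\simeq-\frac{\partial\ln\xi}{\partial\ln\chi}\simeq1\,,
\end{equation}
however small $\xi$ is.

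The suppression is radiatively stable. The rephasing symmetry of $S$ is broken only by $B$, so the potential depends on $\sigma$ only through $Be^{i\sigma}$. By $\mathbb{Z}_3$, any $\alpha$ dependence of $\Veff$ then needs at least three insertions of $B$, at every loop order. By power counting, scalar loops and radial exchange correct \eqnref{Veff} at relative order $\chi/M^4$, where $M$ is the smallest radial mass or vacuum expectation value.

Three sectors are the minimum in the following sense. Consider any number of scalars $\phi$ with potential
\begin{equation}
V=W(\phi)+\sum_{k=0}^{N-1}U\big(\bar\theta+\vartheta_k(\phi)\big)\,,
\label{eqn:class}
\end{equation}
where $W$ and $\vartheta_k$ are arbitrary smooth functions that do not depend on $\bar\theta$ or on the normalization $\chi$ of $U$. This class contains the Anarchic, $\mathbb{Z}_N$ and Threefold axions. At a nondegenerate minimum with $\theta_0=0$, define
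\begin{equation}
R\equiv\sum_i\frac{\chi}{m_i^2f_i^2}\ \ge\ \frac1\xi\,,
\end{equation}
where the sum runs over mass eigenstates. For $N=1$ we find the exact identities
\begin{equation}
\frac{\partial\theta_0}{\partial\bar\theta}=\frac{\partial\ln R}{\partial\ln\chi}=1-R\,.
\label{eqn:N1}
\end{equation}
The two tunings of the Anarchic Axion thus cannot be removed by any choice of $W$. For $N=2$, if $\theta_0$ vanishes on an open set of $(\bar\theta,\chi)$ and $R>1$, then
\begin{equation}
\left|\frac{\partial\ln R}{\partial\ln\chi}\right|\ge\frac{2z}{1+z}\,(R-1)\,.
\label{eqn:N2}
\end{equation}
A two-sector model that removes the phase tuning therefore keeps an amplitude tuning of at least order $1/\xi$.

We have not solved the PQ quality problem. We assume that $U(1)^4$ is broken only by the anomalies and by \eqnref{soft}. An extra potential $\delta V(\alpha)$ would induce $\theta_0\simeq-\kappa\,\delta V'(0)/(\epsilon\xi\chi)$. As in the $\mathbb{Z}_N$ model, the discrete symmetry must also hold accurately, since a shift of $\bar\theta$ in our sector alone is amplified by $1-R$.

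\mysec{Discussion}
A QCD axion can be parametrically light at fixed nEDM coupling with only two extra copies of the SM. The suppression is controlled by a soft parameter, where the $\mathbb{Z}_N$ axion relies on powers of $m_u/m_d$, and it survives arbitrary phases in the soft terms. The smallness of $B$ is technically natural, although we have not explained its origin.

The cosmology remains to be worked out. The mirror sectors must be colder than ours, and domain walls between the three vacua must be inflated away or made to decay. The light field has a range of order $\epsilon f_a$ and a barrier of order $\epsilon^3\chi$, so misalignment estimates for the $\mathbb{Z}_N$ axion do not carry over. We make no claim that it is the dark matter, and the reach of haloscopes will depend on its abundance.

The model has a distinctive signature. It predicts a state with an enhanced nEDM coupling, possibly in a region that stars exclude for the $\mathbb{Z}_N$ axion, together with a heavier companion near the canonical line.

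\onecolumngrid
\newpage
\begin{center}
\textbf{\large Supplemental Material for: A Parametrically Light QCD Axion from Three Sectors}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We locate the global minima, diagonalize the mass matrix, and prove the bounds on dense matter and on tuning. We then extend the model to more sectors. We repeatedly use the following consequences of \eqnref{U}:
\begin{equation}
U'(\theta)=\frac{\chi\sin\theta}{\sqrt{1-\beta\sin^2(\theta/2)}}\ge\chi\sin\theta\quad(0\le\theta\le\pi)\,,\qquad
U(\theta)\ge\chi(1-\cos\theta)\,,\qquad
U''(\pi)=-\frac{1+z}{1-z}\,\chi\,.
\label{eqn:Uprops}
\end{equation}

\section{Global Minima}

Let $V_0(\bm\theta)$ denote \eqnref{V} at $\epsilon=0$, and set $w_k=e^{i\theta_k}-1$. Then $w_k+\bar w_k=-|w_k|^2$ and $1-\cos\theta_k=|w_k|^2/2$. With $P$ the cyclic shift matrix,
\begin{equation}
\sum_ke^{i\Delta_k}=\sum_k(1+\bar w_k)(1+w_{k+1})=3+w^\dagger(P-1)w\,.
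\end{equation}
The matrix $P-1$ is normal, with norm $|\omega-1|=\sqrt3$. Together with \eqnref{Uprops}, this gives
\begin{equation}
V_0(\bm\theta)-V_0(0)\ge\left(\tfrac12-\sqrt3\,c\right)\chi\sum_k|w_k|^2\,.
\label{eqn:coercive}
\end{equation}
For $c\le1/4$ and any $\gamma$, the origin is therefore the unique global minimum of $V_0$ on the three-torus, and it is nondegenerate.

The remaining term of \eqnref{V} is bounded by $3\epsilon\chi$, and its derivatives are $\ord(\epsilon\chi)$. For small $\epsilon$, \eqnref{coercive} confines every global minimizer at fixed $\alpha$ to a small ball about the origin, in which $V$ is strictly convex in $\bm\theta$. The minimizer $\bm\theta(\alpha)$ is thus unique. The perturbation is linear in $j=\epsilon e^{i\alpha}$ and $\bar j$. By the analytic implicit function theorem, $\bm\theta(\alpha)$ and $\Veff(\alpha)=V(\bm\theta(\alpha),\alpha)$ are convergent power series in $j$ and $\bar j$. These statements hold uniformly in $\gamma$ and $c\le1/4$, since the parameter range is compact.

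The symmetries in \eqnref{sym} act as $j\to\omega j$ and $j\to\bar j$. The only terms allowed in $\Veff$ are therefore $|j|^{2m}\,{\rm Re}\,j^{3n}$. The first that depends on $\alpha$ is $\epsilon^3\cos3\alpha$, and the next is $\epsilon^5\cos3\alpha$. The $\ord(\epsilon^2)$ part of $\bm\theta$ does not affect the cubic coefficient, because the first line of \eqnref{expand} is stationary at the first-order solution. This proves \eqnref{Veff} with its error term.

Since $\sin3n\alpha/\sin3\alpha$ is bounded by $n$, the series gives
\begin{equation}
\Veff'(\alpha)=\frac98\,\frac{\kappa'}{\kappa^3}\,\epsilon^3\chi\,\sin3\alpha\,\left[1+\ord(\epsilon^2)\right].
\end{equation}
Here $\kappa\ge1/4$ and $\kappa'\ge1-\sqrt3/2>0$. For small $\epsilon$ the minima of $\Veff$ are thus exactly $\alpha=0,\pm2\pi/3$, and these are the global minima of $V$.

As a check, we compute the curvature directly for $c=0$. The sectors then decouple at fixed $\alpha$, and
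\begin{equation}
\Veff''=\sum_k\frac{\chi s_k\,U''(\theta_k)}{\chi s_k+U''(\theta_k)}=\chi\sum_k\left(s_k-s_k^2+s_k^3\right)+\ord(\epsilon^4\chi)\,,\qquad s_k=\epsilon\cos(\alpha_k-\theta_k)\,.
\end{equation}
At $\alpha=0$ we have $s_0=\epsilon$. The equation $U'(\theta_1)=\epsilon\chi\sin(2\pi/3-\theta_1)$ gives $\theta_1=\frac{\sqrt3}{2}\epsilon(1+\frac\epsilon2)+\ord(\epsilon^3)$, so $s_1=s_2=-\frac12\epsilon+\frac34\epsilon^2+\frac9{16}\epsilon^3+\ord(\epsilon^4)$. Through third order,
\begin{equation}
\frac{\Veff''(0)}{\chi}=\left(\epsilon-\epsilon^2+\epsilon^3\right)+2\left(-\frac\epsilon2+\frac{\epsilon^2}{2}+\frac{19}{16}\epsilon^3\right)=\frac{27}{8}\epsilon^3\,,
\end{equation}
in agreement with \eqnref{Veff}.

\section{Mass Basis}

In the coordinates $(\bm\theta,\alpha)$, the kinetic matrix and the Hessian at the vacuum are
\begin{equation}
K=\begin{pmatrix}f^2\,\mathbf 1&0\\0&F^2\end{pmatrix},\qquad H=\begin{pmatrix}A&\bm h\\\bm h^T&d\end{pmatrix}.
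\end{equation}
By \eqnref{coercive}, $A\ge a_0\chi$ for small $\epsilon$, with $a_0>0$ a constant. Differentiating $\partial V/\partial\theta_k=0$ along $\bm\theta(\alpha)$ gives
\begin{equation}
\bm p\equiv\frac{d\bm\theta}{d\alpha}=-A^{-1}\bm h=\frac\epsilon\kappa\left(1,-\tfrac12,-\tfrac12\right)+\ord(\epsilon^2)\,,\qquad
H\begin{pmatrix}\bm p\\1\end{pmatrix}=\begin{pmatrix}0\\\Veff''\end{pmatrix}.
\label{eqn:p}
\end{equation}
Using $(\bm p,1)$ as a trial vector, the lowest eigenvalue of $Hv=m^2Kv$ satisfies $m_a^2\le\Veff''/(F^2+f^2|\bm p|^2)$. Hence
\begin{equation}
m_a^2f^2\le\Veff''/|\bm p|^2=\ord(\epsilon\chi)
\end{equation}
for any $F/f$. The matrix $A-m_a^2f^2$ is therefore invertible, and the eigenvector can be written as $(\bm x,1)$ with
\begin{equation}
\bm x=(A-m_a^2f^2)^{-1}A\,\bm p=\bm p+\ord(\epsilon^2)\,.
\end{equation}
Contracting the eigenvalue equation with $(\bm p,1)$, and normalizing the eigenvector with $K$, gives the exact relations
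\begin{equation}
m_a^2=\frac{\Veff''}{F^2+f^2\,\bm p\cdot\bm x}\,,\qquad f_a^2=\frac{F^2+f^2|\bm x|^2}{x_0^2}\,.
\end{equation}
Inserting Eqs.~(\ref{eqn:Veff}) and (\ref{eqn:p}) yields \eqnref{main}.

By eigenvalue interlacing, the other three states have $m^2\ge a_0\chi/f^2$. Since $\bm h=\ord(\epsilon\chi)$ and $d=\ord(\epsilon^2\chi)$, their squared masses approach the eigenvalues of $A/f^2$ when $F\gg\epsilon f$. These are $\chi/f^2$ and, twice, $\kappa\chi/f^2$, up to relative corrections of order $\epsilon$.

\section{Dense Matter}

For a fixed density profile with $0\le\zeta(\bm x)\le\bar\zeta<1$, the static energy is
\begin{equation}
E=\int d^3x\left[\frac{f^2}{2}\sum_k(\nabla\theta_k)^2+\frac{F^2}{2}(\nabla\alpha)^2+V-V_{\rm vac}-\zeta(\bm x)\,U(\theta_0)\right],
\end{equation}
and the fields approach \eqnref{vac} at infinity. Let $\Pi$ be the odd, $2\pi$-periodic function with
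\begin{equation}
\Pi(\theta)=\min\{\theta,\ \theta_*,\ \pi-\theta\}\qquad(0\le\theta\le\pi)\,.
\end{equation}
Replace $\theta_0(\bm x)$ by $\Pi(\theta_0(\bm x))$ and leave the other fields unchanged. The function $\Pi$ is continuous with $|\Pi'|\le1$ and $\Pi(0)=0$. The replacement thus preserves the boundary condition and does not raise the gradient energy.

At each point, the potential depends on $\theta_0$ through $v(\theta_0)=(1-\zeta)U(\theta_0)+q(\theta_0)$. The soft part $q$ is a sum of three cosines, so both $|q|$ and $|q'|$ are at most $(\epsilon+2c)\chi=(1-\bar\zeta)\chi\sin\theta_*$. For $\theta_*<\theta<\pi-\theta_*$, \eqnref{Uprops} gives
\begin{equation}
v'(\theta)\ge(1-\bar\zeta)\,\chi\,(\sin\theta-\sin\theta_*)>0\,,
\end{equation}
so $v(\theta)>v(\theta_*)=v(\Pi(\theta))$. For $\pi-\theta_*\le\theta\le\pi$, we have $U(\theta)-U(\pi-\theta)\ge2\chi\cos\theta_*$. Since $\theta_*<\pi/4$,
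\begin{equation}
v(\theta)-v(\Pi(\theta))\ge2(1-\bar\zeta)\,\chi\,(\cos\theta_*-\sin\theta_*)>0\,.
\end{equation}
Negative angles are treated in the same way. The replacement strictly lowers $E$ unless $|\theta_0|\le\theta_*$ everywhere, which proves \eqnref{star}. The nucleon mass shift quoted in the main text is $\sigma_NU(\theta_0)/(m_\pi^2f_\pi^2)$. It is approximately $\sigma_N\beta\theta_0^2/8$ at small angle, and equals $2z\sigma_N/(1+z)$ at $\theta_0=\pi$.

\section{Derivation of the Tuning Bounds}

Consider a nondegenerate minimum of \eqnref{class} with Hessian $H$. It varies smoothly with $\bar\theta$ and $\chi$, where varying $\chi$ rescales $U$ at fixed $z$. Write $\theta_k=\bar\theta+\vartheta_k$, $U_k'=U'(\theta_k)$ and $U_k''=U''(\theta_k)$, and define
\begin{equation}
g_k=\nabla\vartheta_k\,,\qquad G_{kl}=g_k^TH^{-1}g_l\,.
\end{equation}
In the canonically normalized mass basis the components of $g_0$ are $1/f_i$, so $R=\chi G_{00}$. This form of $R$ also underlies the sum rules of Refs.~\cite{SumRule,Multi}. Differentiating the stationarity condition $\nabla W+\sum_kU_k'g_k=0$ gives
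\begin{equation}
\frac{\partial\theta_0}{\partial\bar\theta}=1-\sum_kG_{0k}U_k''\,,\qquad\frac{\partial\theta_0}{\partial\ln\chi}=-\sum_kG_{0k}U_k'\,.
\label{eqn:response}
\end{equation}
If all the $U_k'$ vanish, the minimum does not move with $\chi$. In that case $\partial H/\partial\ln\chi=\sum_kU_k''g_kg_k^T$, and
\begin{equation}
\frac{\partial R}{\partial\ln\chi}=R-\chi\sum_kU_k''\,G_{0k}^2\,.
\label{eqn:dR}
\end{equation}

\emph{One sector.} At $\theta_0=0$ we have $U_0'=0$ and $U_0''=\chi$. Equations~(\ref{eqn:response}) and (\ref{eqn:dR}) then give \eqnref{N1}.

\emph{Two sectors.} If $\theta_0=0$ on an open set of $(\bar\theta,\chi)$, both derivatives in \eqnref{response} vanish there:
\begin{equation}
G_{01}U_1''=1-R\,,\qquad G_{01}U_1'=0\,.
\end{equation}
For $R>1$ the first equation requires $G_{01}\neq0$. The second then forces $U_1'=0$, so $\theta_1$ is $0$ or $\pi$. \eqnref{dR} now applies, and eliminating $G_{01}$ gives
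\begin{equation}
\frac{\partial\ln R}{\partial\ln\chi}=-(R-1)\left[1+\left(1-\frac1R\right)\frac{\chi}{U_1''}\right].
\end{equation}
By \eqnref{Uprops}, $\chi/U_1''$ equals $1$ or $-(1-z)/(1+z)$. In either case the bracket is at least $2z/(1+z)$, which proves \eqnref{N2}.

\emph{Three sectors.} The second condition becomes $G_{01}U_1'+G_{02}U_2'=0$. In the Threefold Axion, $\mathcal R$ enforces $G_{01}=G_{02}$ and $U_1'=-U_2'\neq0$. The condition therefore holds while the mirror angles remain free to adjust to a change in $\chi$, and \eqnref{dR} does not apply.

\section{More Sectors}

Take an odd number $N\ge3$ of sectors, with $\alpha_k=\alpha+2\pi k/N$ and no direct mixing among the $\Phi_k$. Then $\Veff=\sum_ku(\alpha_k)$, where
\begin{equation}
u(\alpha)=\min_\theta\left[U(\theta)-\epsilon\chi\cos(\theta-\alpha)\right],\qquad u'(\alpha)=\epsilon\chi\sin(\alpha-\theta)=U'(\theta)\,.
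\label{eqn:u}
\end{equation}
The sum keeps only harmonics divisible by $N$, so the leading $\alpha$ dependence comes from $j^N$ and its conjugate. To extract the coefficient, we formally set $\bar j=0$. Write $U=\frac12\chi\theta^2(1+b_2\theta^2+\dots)$, where $b_2=\beta/16-1/12\simeq-0.029$, and define
\begin{equation}
x=i\theta\,,\qquad t=j/2\,,\qquad \psi(x)=iU'(-ix)/\chi=x-2b_2x^3+\dots
\end{equation}
\eqnref{u} becomes $\psi(x)=te^{-x}$. With $[t^n]$ denoting the coefficient of $t^n$, Lagrange inversion gives
\begin{equation}
d_N\equiv[t^N]\,\psi=[t^{N-1}]\,e^{-x}=-\frac1{N-1}\,[x^{N-2}]\,e^{-Nx}\left(\frac{x}{\psi(x)}\right)^{N-1}.
\end{equation}
At leading order, $\Veff'=2Nd_N(\epsilon/2)^N\chi\sin N\alpha$. Whenever $d_N>0$, the point $\alpha=\theta_0=0$ is a global minimum for small $\epsilon$. Since $d\theta_0/d\alpha\simeq\epsilon$ there,
\begin{equation}
\xi=\frac{N^2d_N}{2^{N-1}}\,\epsilon^{N-2}\left[1+\ord(\epsilon)\right].
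\end{equation}
The value $d_3=3/2$ reproduces $\xi=27\epsilon/8$. For five sectors, $d_5=125/24+10b_2\simeq4.9$, and $\xi\simeq7.7\,\epsilon^3$.

\end{document}
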